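\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,linktocpage]{hyperref}

\numberwithin{equation}{section}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\calO}{\mathcal{O}}

\DeclareMathOperator{\irr}{irr}
\DeclareMathOperator{\gon}{gon}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cliff}{Cliff}
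\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\area}{area}

\title[Products and symmetric squares of curves]{Products and symmetric squares of curves: The~degree of irrationality can be additive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the degree of irrationality of a product of two curves is not bounded below by any positive multiple of the product of their gonalities. For all $\gamma_1,\gamma_2\geq 3$ there are Brill--Noether general curves of these gonalities whose product admits a dominant rational map to $\PP^2$ of degree less than $4(\gamma_1+\gamma_2)$. The same phenomenon occurs for symmetric squares. Moreover, we prove a lower bound for arbitrary curves in terms of their gonality sequences. For equal gonalities it shows that our examples are asymptotically optimal up to a factor of two. Finally, we prove that the degree of irrationality is multiplicative when the gonal maps do not factor and each genus is at least four times the square of the gonality. This threshold is optimal up to the constant.
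\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

All varieties in this article are defined over $\CC$, and curves are smooth, projective and connected unless we say otherwise. The \emph{degree of irrationality} of a variety $X$ of dimension $n$ is
\begin{equation*}
\irr(X)=\min\big\{\deg\varphi \ \big\vert\ \varphi\colon X\dashrightarrow\PP^n \textrm{ dominant}\big\} \ .
\end{equation*}
For a curve $C$ this is the gonality $\gon(C)$, and a morphism $C\rightarrow\PP^1$ of this degree is called a \emph{gonal map}. See \cite{BDELU, ChenMartin_primer} for background on this invariant.

Let $C_1$ and $C_2$ be curves of gonalities $\gamma_1$ and $\gamma_2$. A theorem of Moh and Heinzer \cite{MohHeinzer} and the product of two gonal maps give
\begin{equation}\label{eq_naive}
\max\{\gamma_1,\gamma_2\}\ \leq\ \irr(C_1\times C_2)\ \leq\ \gamma_1\gamma_2 \ .
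\end{equation}
Likewise, the symmetric square $C^{(2)}=(C\times C)/S_2$ of a curve of gonality $\gamma$ satisfies $\irr(C^{(2)})\leq\gamma^2$. The problem of locating the degree of irrationality within this range has been studied in \cite{Bastianelli, ChenMartin_products, IzadiMartinZhang}, and products of curves figure among the open problems of \cite{ChenMartin_primer}. The results so far point towards the upper end. It is attained by most curves whose genus is very large compared to their gonality, and in the known exceptions the product map has been improved only by a bounded factor.

Our main result is that the degree of irrationality is not even approximately multiplicative. In fact, the \emph{lower} bound in \eqref{eq_naive} is sharp up to a factor of $8$. We call a curve of genus $g$ \emph{Brill--Noether general} if $h^0(L)\cdot h^1(L)\leq g$ for every line bundle $L$ on it. Such a curve has gonality $\lfloor (g+3)/2\rfloor$.

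\begin{maintheorem}\label{thm_additive}
There are Brill--Noether general curves $B_g$ of genus $g$, one for every $g\geq 2$, such that
\begin{equation*}
\irr(B_g\times B_h)\leq 2(g+h) \qquad\textrm{and}\qquad \irr\big(B_g^{(2)}\big)\leq 2g
\end{equation*}
for all $g,h\geq 2$. In particular, for all $\gamma_1,\gamma_2\geq 3$ there are curves $C_1$ and $C_2$ of gonalities $\gamma_1$ and $\gamma_2$ with
\begin{equation*}
\irr(C_1\times C_2)\leq 4(\gamma_1+\gamma_2)-12 \ .
\end{equation*}
\end{maintheorem}

The curves $B_g$ lie on a compactification of an extension $G$ of an elliptic curve by $\GG_m$. They were shown to be Brill--Noether general by Farkas and Tarasca \cite{FarkasTarasca}. The idea of our proof is to map a pair of points to its sum in $G$. The degree of this map is bounded by an intersection number that is linear in $g$ and $h$, while $G$ is birational to a double cover of $\PP^2$.

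\subsection*{A lower bound for arbitrary curves}
For a divisor $D$ on a curve $C$ write $r(D)=h^0(D)-1$, and set
\begin{equation*}
\kappa(C)=\min\Big\{\frac{(\deg D)^2}{r(D)}\ \Big\vert\ r(D)\geq 1\Big\} \ .
\end{equation*}
The following Theorem~\ref{thm_lowerbound} requires no hypothesis on the curves.

\begin{maintheorem}\label{thm_lowerbound}
For all curves $C_1$, $C_2$, and $C$ we have
\begin{equation*}
\irr(C_1\times C_2)\geq \frac12\sqrt{\kappa(C_1)\kappa(C_2)} \qquad\textrm{and}\qquad \irr\big(C^{(2)}\big)\geq\frac14\kappa(C) \ .
\end{equation*}
More generally, the first bound holds for the degree of every dominant rational map to a surface with $p_g=q=0$, and the second for every dominant rational map to a surface with $p_g=0$.
\end{maintheorem}

In Section~\ref{section_kappa} we compute $\kappa(C)$, up to a factor of $4$, from the degrees and genera of the curves covered by $C$. For example, a curve of genus $g$ and gonality $\gamma$ with simple Jacobian has $\kappa\geq\min\{g,\gamma^2\}$. So, for such curves with $g_i\geq\gamma_i^2$, the upper bound in \eqref{eq_naive} is correct up to a factor of $2$. At the other extreme, a Brill--Noether general curve of genus $g\geq 10$ has $\kappa=4g-4$, and thus
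\begin{equation*}
2g-2\leq\irr(B_g\times B_g)\leq 4g \qquad\textrm{and}\qquad g-1\leq\irr\big(B_g^{(2)}\big)\leq 2g \ .
\end{equation*}
No curve of the same gonality does substantially better.

\begin{maincorollary}\label{cor_minimum}
Let $\gamma\geq 3$. As $C_1$, $C_2$, and $C$ range over all curves of gonality $\gamma$, we have
\begin{equation*}
4\gamma-12\leq\min\irr(C_1\times C_2)\leq 8\gamma-12 \qquad\textrm{and}\qquad 2\gamma-6\leq\min\irr\big(C^{(2)}\big)\leq 4\gamma-6 \ .
\end{equation*}
\end{maincorollary}

\begin{proof}
For the upper bounds apply Theorem~\ref{thm_additive} with $g=h=2\gamma-3$. For the lower bounds combine Theorem~\ref{thm_lowerbound} with the inequality $\kappa\geq 8(\gamma-3)$ of Proposition~\ref{prop_kappa}.
\end{proof}

\subsection*{The threshold for multiplicativity}
We say that $f\colon C\rightarrow\PP^1$ \emph{does not factor} if there is no field strictly between $\CC(f)$ and $\CC(C)$. Chen and Martin \cite[Theorem B]{ChenMartin_products} prove that $\irr(C_1\times C_2)=\gamma_1\gamma_2$ when the gonal maps do not factor and $g_i>(\gamma_i-1)(\gamma_1\gamma_2-1)$. The method behind Theorem~\ref{thm_lowerbound} replaces this cubic condition by a quadratic one, which moreover concerns each curve separately.

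\begin{maintheorem}\label{thm_threshold}
\hfill
\begin{enumerate}[(i)]
\item For $i=1,2$ let $C_i$ be a curve of gonality $\gamma_i$ and genus $g_i\geq 4\gamma_i^2$ that has a gonal map which does not factor. Then $\irr(C_1\times C_2)=\gamma_1\gamma_2$.
\item Let $C$ be a curve of gonality $\gamma$ and genus $g\geq 8\gamma^2$ that has a gonal map which does not factor. Then $\irr(C^{(2)})=\gamma^2$.
\end{enumerate}
\end{maintheorem}

The exponent $2$ cannot be lowered in either statement.

\begin{maintheorem}\label{thm_sharpness}
For every even $\gamma\geq 6$ there is a curve $C$ of gonality $\gamma$ and genus $\frac38\gamma(\gamma-2)+1$, with a gonal map that does not factor, such that both $\irr(C\times C)$ and $\irr(C^{(2)})$ are at most $\frac34\gamma^2$.
\end{maintheorem}

\subsection*{Complements and earlier work}
Bastianelli \cite[Theorem 1.3]{Bastianelli} proves that $\irr(C^{(2)})\geq g-1$ for a very general curve of genus $g\geq 4$, and he gives an upper bound that is quadratic in $g$ for Brill--Noether general curves. Theorem~\ref{thm_additive} shows that his lower bound cannot be improved beyond $2g$ on the basis of Brill--Noether generality alone. We do not determine the degree of irrationality for very general curves. We only show, in Section~\ref{section_planemodels}, that Bastianelli's upper bound is not attained by a general curve of large genus.

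Izadi, Martin, and Zhang \cite[Theorem A]{IzadiMartinZhang} prove the equality in Theorem~\ref{thm_threshold}~(ii) for all trigonal curves of genus at least $10$, and for a \emph{very general} $\gamma$-gonal curve of genus larger than roughly $\frac43\gamma^2$. The hyperelliptic case is \cite[Theorem 1.2]{Bastianelli}. These constants are better than ours, but Theorem~\ref{thm_threshold} applies to every curve whose gonal map does not factor.

The first products for which the upper bound in \eqref{eq_naive} is not attained were found by Yoshihara \cite{Yoshihara}. It is now known that every product of two elliptic curves has degree of irrationality $3$, see \cite{Lee, HuangJiangYang}. Passing to covers of elliptic curves, one gains a factor $\frac34$ for products in higher genus \cite[Section 1.1]{ChenMartin_products} and a factor $\frac12$ for symmetric squares \cite{IzadiMartinZhang}. We are not aware of earlier examples in which the gain is unbounded.

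The use of traces of holomorphic forms goes back to Mumford \cite{Mumford} and, in this context, to \cite{LopezPirola, Bastianelli}. The regularity of a general fiber (Lemma~\ref{lemma_fiber}) and the use of the Castelnuovo--Severi inequality are taken from \cite{Bastianelli, ChenMartin_products}. What we add is a rank estimate for a sparse matrix attached to a general fiber. It treats the function $r$ in the same way as coding theory treats generalized Hamming weights \cite{Wei}.


\section{An invariant of the gonality sequence}\label{section_kappa}

\subsection{Two inequalities of Castelnuovo}
Let $C$ be a curve of genus $g$ with finite morphisms $C\rightarrow C'$ and $C\rightarrow C''$ of degrees $k'$ and $k''$, such that $\CC(C')$ and $\CC(C'')$ generate $\CC(C)$. The \emph{Castelnuovo--Severi inequality} \cite[Chapter VIII, Exercise C-1]{ACGH} states that
\begin{equation}\label{eq_CS}
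g\leq k'g(C')+k''g(C'')+(k'-1)(k''-1) \ .
\end{equation}
We also need Castelnuovo's bound for the genus of a projective curve, in the following form.

\begin{lemma}\label{lemma_Castelnuovo}
Let $D$ be an effective divisor of degree $n$ on $C$ with $r=r(D)\geq 1$. Let $C\rightarrow C'$ be the finite morphism for which $\CC(C')$ is the field generated by $H^0(C,\calO(D))\subseteq\CC(C)$, and let $k$ be its degree. Then
\begin{equation*}
k\leq\frac{n}{r}\qquad\textrm{and}\qquad k^2g(C')\leq\frac{n^2}{r} \ .
\end{equation*}
\end{lemma}

\begin{proof}
The curve $C'$ is the normalization of a nondegenerate curve in $\PP^r$ whose degree $e$ satisfies $r\leq e\leq n/k$. This gives the first inequality. If $r=1$, then $C'=\PP^1$. If $r\geq 2$, write $e-1=m(r-1)+\epsilon$ with $0\leq\epsilon<r-1$. Castelnuovo's bound \cite[Chapter III, \S 2]{ACGH} gives
\begin{equation*}
g(C')\leq\binom{m}{2}(r-1)+m\epsilon\leq\frac{(e-1)^2}{2(r-1)}\leq\frac{e^2}{r} \ . \qedhere
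\end{equation*}
\end{proof}

\subsection{Estimates for $\kappa$}
The minimum that defines $\kappa(C)$ exists, since $r(D)\leq\deg D$ whenever $r(D)\geq 1$.

\begin{proposition}\label{prop_kappa}
Let $C$ be a curve of genus $g$ and gonality $\gamma$.
\begin{enumerate}[(i)]
\item Let $\mu$ be the minimum of $(\deg\pi)^2\cdot\max\{g(C'),1\}$ over all finite morphisms of curves $\pi\colon C\rightarrow C'$, including the identity. Then $\mu\leq\kappa(C)\leq 4\mu$.
\item We have $\kappa(C)\geq 8(\gamma-3)$.
\item If $C$ is Brill--Noether general and $g\geq 10$, then $\kappa(C)=4g-4$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $D$ be an effective divisor of degree $n$ with $r=r(D)\geq 1$.

(i) In the notation of Lemma~\ref{lemma_Castelnuovo}, the number $n^2/r$ is at least $k^2g(C')$ and at least $k^2r\geq k^2$. Hence $\kappa(C)\geq\mu$. Conversely, every curve $C'$ has $\kappa(C')\leq 4\max\{g(C'),1\}$. To see this, use a canonical divisor if $g(C')\geq 2$ and a divisor of degree $2$ otherwise. Pulling back along $\pi$ multiplies degrees by $\deg\pi$ and does not decrease $r$. Hence $\kappa(C)\leq 4\mu$.

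(ii) We may assume that $\gamma\geq 4$. If $h^1(D)\leq 1$, then $n\geq r+(g-1)$ by Riemann--Roch, and so
\begin{equation}\label{eq_nonspecial}
n^2\geq 4r(g-1) \ .
\end{equation}
This suffices, because $g\geq 2\gamma-3$. If $h^1(D)\geq 2$, then $n-2r\geq\Cliff(C)$, and $\Cliff(C)\geq\gamma-3$ by a theorem of Coppens and Martens \cite{CoppensMartens}. Hence $n^2\geq 8r(\gamma-3)$.

(iii) A canonical divisor shows that $\kappa(C)\leq 4g-4$. For the opposite inequality we may assume that $h^1(D)\geq 2$, by \eqref{eq_nonspecial}. Set $s=r+1$. Since $s\cdot h^1(D)\leq g$, we have $2\leq s\leq g/2$ and
\begin{equation*}
n=g+r-h^1(D)\geq\frac{r(g+s)}{s} \ .
\end{equation*}
Therefore
\begin{equation*}
\frac{n^2}{r}-(4g-4)\geq\frac{(s-1)(g+s)^2}{s^2}-(4g-4)=\frac{g-s}{s^2}\Big((s-1)(g-s)-4s\Big) \ .
\end{equation*}
The last factor is nonnegative for $s=2,3,4$ because $g\geq 10$, and for $s\geq 5$ because $g-s\geq 5$.
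\end{proof}


\section{Addition maps}\label{section_addition}

All rational maps in this section come from a two-dimensional commutative group.

\begin{lemma}\label{lemma_addition}
Let $G$ be a connected commutative algebraic group of dimension two. Let $\Gamma,\Gamma'\subseteq G$ be irreducible closed subvarieties of dimension one, and suppose that $\Gamma$ is not a coset of a subgroup. Then
\begin{equation*}\begin{split}
\sigma\colon\Gamma\times\Gamma'&\longrightarrow G\\
(p,q)&\longmapsto p+q
\end{split}\end{equation*}
is dominant, and its degree is the cardinality of $\Gamma\cap(z-\Gamma')$ for a general $z\in G$. If $\Gamma=\Gamma'$, then $\sigma$ induces a dominant map $\Gamma^{(2)}\rightarrow G$ of half this degree.
\end{lemma}

\begin{proof}
If $\sigma$ is not dominant, the closure of its image is irreducible of dimension one and contains $\Gamma+q$ for all $q\in\Gamma'$. So these translates coincide, the stabilizer of $\Gamma$ has positive dimension, and $\Gamma$ is a coset of its identity component. This is excluded. The fiber of $\sigma$ over $z$ is in bijection with $\Gamma\cap(z-\Gamma')$, and the last claim holds because $G$ is commutative.
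\end{proof}

\subsection{Extensions of an elliptic curve by $\GG_m$}
Let $E$ be an elliptic curve and let $\eta\in\Pic^0(E)$ be a non-torsion line bundle. The ruled surface
\begin{equation*}
\overline{G}=\PP(\calO_E\oplus\eta)
\end{equation*}
has two disjoint sections $J_0$ and $J_1$, given by the two summands. Let $L$ be a fiber of the ruling. We have
\begin{equation}\label{eq_intersections}
J_0\cdot J_1=L^2=0\qquad\textrm{and}\qquad J_0\cdot L=J_1\cdot L=1 \ .
\end{equation}

The open subset $G=\overline{G}-(J_0\cup J_1)$ is the $\GG_m$-torsor of a line bundle of degree zero on $E$. By \cite[Chapter VII, \S 3]{Serre} it is therefore a commutative algebraic group that sits in an exact sequence
\begin{equation*}
0\longrightarrow\GG_m\longrightarrow G\longrightarrow E\longrightarrow 0 \ .
\end{equation*}
The surface $\overline{G}$ is the $\PP^1$-bundle associated to this torsor. For $z\in G$ the involution $p\mapsto z-p$ covers an automorphism of $E$ and inverts the action of $\GG_m$. So it extends to an automorphism $\tau_z$ of $\overline{G}$ that interchanges $J_0$ and $J_1$ and maps fibers to fibers.

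We use the following result. Farkas and Tarasca prove a stronger statement with ramification imposed at two points, and we need only the case of trivial ramification.

\begin{theorem}[{\cite[Theorem 3]{FarkasTarasca}}]\label{thm_FT}
For every $g\geq 2$ a general member of the linear system $\vert gJ_0+L\vert$ on $\overline{G}$ is a smooth connected curve of genus $g$ that is Brill--Noether general.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm_additive}]
Let $B_g\in\vert gJ_0+L\vert$ be as in Theorem~\ref{thm_FT}. Since $g\geq 2$, the curve $B_g\cap G$ is not a coset of a subgroup. So Lemma~\ref{lemma_addition} provides a dominant rational map $\sigma\colon B_g\times B_h\dashrightarrow\overline{G}$. For a general $z\in G$ the irreducible curves $B_g$ and $\tau_z(B_h)$ are distinct, because the fiber of $\sigma$ over $z$ is finite. By \eqref{eq_intersections} we find
\begin{equation*}
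\deg\sigma\leq B_g\cdot\tau_z(B_h)=(gJ_0+L)\cdot(hJ_1+L)=g+h \ .
\end{equation*}
For $g=h$ we also obtain a dominant rational map $B_g^{(2)}\dashrightarrow\overline{G}$ of degree at most $g$. The surface $\overline{G}$ is birational to $E\times\PP^1$, so it has a rational map of degree $2$ to $\PP^2$. This proves the first two inequalities.

For the last one take $C_i=B_{2\gamma_i-3}$, which has gonality $\gamma_i$.
\end{proof}

\begin{remarks}\label{remarks_additive}\hfill
\begin{enumerate}[(i)]
\item Since $p_g(\overline{G})=0$, the map $B_g^{(2)}\dashrightarrow\overline{G}$ falls under Theorem~\ref{thm_lowerbound}. For $g\geq 10$ the least degree of a dominant rational map from $B_g^{(2)}$ to a surface with $p_g=0$ is therefore $g-1$ or $g$. In this generality the constant $\frac14$ in Theorem~\ref{thm_lowerbound} is optimal.
\item Large genus alone does not restore approximate multiplicativity. Let $\gamma=\gon(B_g)$ and let $C\rightarrow B_g$ be a double cover of any genus $\geq 2g+2\gamma$. By \eqref{eq_CS} every map $C\rightarrow\PP^1$ of degree at most $2\gamma$ factors through $B_g$. So $\gon(C)=2\gamma>g$, whereas $\irr(C\times C)\leq 16g$.
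\item One may replace $G$ by a very general polarized abelian surface, whose degree of irrationality is at most $4$ by a theorem of Chen \cite{Chen}. A smooth curve $C$ of genus $g\geq 2$ on it has $C^2=2g-2$, and the same argument gives $\irr(C^{(2)})\leq 4g-4$.
\end{enumerate}
\end{remarks}

\subsection{The torus $\GG_m^2$}
Let $P\in\CC[x^{\pm 1},y^{\pm 1}]$ have a two-dimensional Newton polygon $\Delta$. It is called \emph{nondegenerate} if $P$ and its restrictions to the edges of $\Delta$ define smooth subschemes of $\GG_m^2$. In this case $\{P=0\}$ is irreducible, and the genus of its smooth completion is the number of interior lattice points of $\Delta$.

Let $\Delta^{(1)}$ be the convex hull of these interior points, and let $\Upsilon$ be the triangle with vertices $(1,0)$, $(0,1)$, and $(-1,-1)$. Suppose that $\Delta^{(1)}$ is two-dimensional and not unimodularly equivalent to $\Upsilon$. By the work of Kawaguchi \cite{Kawaguchi} and of Castryck and Cools \cite[Corollary 6.2]{CastryckCools}, the gonality of the completion is then the lattice width of $\Delta^{(1)}$ plus $2$.

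\begin{proof}[Proof of Theorem~\ref{thm_sharpness}]
Write $\gamma=2m$ with $m\geq 3$, and set $\Delta=m\Upsilon$. This triangle has area $\frac32m^2$ and $3m$ lattice points on its boundary. So it has $\frac32m(m-1)+1$ interior lattice points. Their convex hull is $(m-1)\Upsilon$, which has lattice width $2m-2$.

Define numbers $c_j$ by $y^{-m}(y-1)^{2m-1}(y-2)=\sum_{j=-m}^{m}c_jy^j$. For $\tau\in\CC$ set
\begin{equation*}
P_\tau=x^m-1+\sum_{j\geq 0}c_jy^j+\sum_{j<0}c_j(xy)^j+\tau(x-1) \ .
\end{equation*}
The Newton polygon of $P_\tau$ is $\Delta$, and all exponents other than the three vertices lie in its interior. So the restrictions to the edges are binomials, and these define smooth subschemes of $\GG_m^2$.

Let $\tau$ be general. On the open set $x\neq 1$ the curve $\Gamma=\{P_\tau=0\}$ is a general fiber of the function $P_0/(1-x)$, and thus smooth. Its points with $x=1$ are $(1,1)$ and $(1,2)$, and there $\partial_xP_\tau=\partial_xP_0+\tau\neq 0$. Hence $P_\tau$ is nondegenerate. The smooth completion $C$ of $\Gamma$ therefore has genus $\frac38\gamma(\gamma-2)+1$ and gonality $2m=\gamma$.

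The function $x$ has degree $2m$ on $C$, so it is a gonal map. Over $x=1$ its ramification indices are $2m-1$ and $1$. Its monodromy group is transitive and contains a cycle of length $2m-1$. So this group is doubly transitive, hence primitive, and $x$ does not factor.

We now apply Lemma~\ref{lemma_addition} to $G=\GG_m^2$ and count points with Bernstein's theorem \cite{Bernstein}. It says that two Laurent polynomials with Newton polygons $\Delta$ and $\Delta'$ have at most
\begin{equation*}
\area(\Delta+\Delta')-\area(\Delta)-\area(\Delta')
\end{equation*}
isolated common zeros in $\GG_m^2$. For the map $(p,q)\mapsto pq^{-1}$ we intersect $\Gamma$ with $z\Gamma$. Here $\Delta'=\Delta$, so the degree is at most $2\area(\Delta)=3m^2$. For the map $(p,q)\mapsto pq$ we intersect $\Gamma$ with $z\Gamma^{-1}$. Here $\Delta'=-\Delta$, and the hexagon $\Delta+\Delta'$ has six times the area of $\Delta$. So the degree is at most $6m^2$, and the induced map on $C^{(2)}$ has degree at most $3m^2$. Since $\GG_m^2$ is rational and $3m^2=\frac34\gamma^2$, the theorem follows.
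\end{proof}

\subsection{The vector group $\GG_a^2$}\label{section_planemodels}
For $r=2,3$ let $\delta_r$ be the least degree of a nondegenerate birational model of $C$ in $\PP^r$. The upper bound of \cite{Bastianelli} for a curve of genus $g$ and gonality $\gamma$ is
\begin{equation}\label{eq_Bastianelli}
\irr\big(C^{(2)}\big)\leq\min\bigg\{\gamma^2,\ \binom{\delta_2}{2},\ \binom{\delta_3-1}{2}-g\bigg\} \ .
\end{equation}

\begin{proposition}\label{prop_planemodel}
If $C$ has a plane model of degree $\delta$ with at least two singular points, then $\irr(C^{(2)})\leq\binom{\delta}{2}-2$.
\end{proposition}

\begin{proof}
Choose homogeneous coordinates such that two singular points of the plane model $\{P=0\}$ lie on the line $Z=0$. Identify the complement of this line with $\GG_a^2$, and let $\Gamma$ be the affine part of the model. It is not a line, so Lemma~\ref{lemma_addition} applies. For $z=(z_1,z_2)$ the closure of $z-\Gamma$ is defined by
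\begin{equation*}
P_z=P(X-z_1Z,\,Y-z_2Z,\,-Z) \ .
\end{equation*}
We have $P-P_z=ZH$ for a form $H$ of degree $\delta-1$, and $H\neq 0$ for general $z$. Both $P$ and $P_z$ vanish to order at least two at the two chosen points, so $H$ vanishes there. By B\'ezout's theorem the set $\Gamma\cap(z-\Gamma)=\Gamma\cap\{H=0\}$ has at most $\delta(\delta-1)-4$ points.
\end{proof}

For a general curve of genus $g$ the three terms in \eqref{eq_Bastianelli} are asymptotic to $\frac14g^2$, $\frac29g^2$, and $\frac9{32}g^2$. So the second one is the smallest for large $g$. A general curve has a nodal plane model of degree $\delta_2$ (see \cite{EisenbudHarris}), with $\binom{\delta_2-1}{2}-g$ nodes. By Proposition~\ref{prop_planemodel} the inequality \eqref{eq_Bastianelli} is therefore strict for a general curve of large genus.


\section{Fibers as sparse matrices}\label{section_matrices}

\subsection{Relations among points}
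Let $S$ be a finite subset of a curve $C$, which we also regard as a reduced divisor. Choose a nonzero tangent vector at each point of $S$. Evaluating holomorphic $1$-forms on these vectors defines a linear map $H^0(C,K_C)\rightarrow\CC^S$. Denote its image by $U(S)$, and let
\begin{equation*}
R(S)=U(S)^\perp\subseteq\CC^S
\end{equation*}
be the orthogonal complement with respect to the standard bilinear form. By Riemann--Roch we have
\begin{equation}\label{eq_RR}
\dim R(S)=\vert S\vert-h^0(K_C)+h^0(K_C-S)=r(S) \ .
\end{equation}
For $S'\subseteq S$ the space $R(S')$ consists precisely of the vectors in $R(S)$ that are supported on $S'$.

\subsection{The matrix of a general fiber}\label{section_generalfiber}
Let $X=C_1\times C_2$, and let $\varphi\colon X\dashrightarrow Y$ be a dominant rational map of degree $d$ to a smooth projective surface. Fix gonal maps $f_i\colon C_i\rightarrow\PP^1$. They will play a role only in Section~\ref{section_largegenus}.

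Choose dense open subsets $X^\circ\subseteq X$ and $Y^\circ\subseteq Y$ such that $\varphi$ restricts to a finite \'etale morphism $X^\circ\rightarrow Y^\circ$. After shrinking $Y^\circ$ we may assume the following.
\begin{itemize}
\item The set $f_i(\pr_i(X^\circ))$ contains no branch point of $f_i$.
\item For each of the four maps $p\in\{\pr_1,\pr_2,f_1\circ\pr_1,f_2\circ\pr_2\}$, the locus of pairs $(z,z')$ with $p(z)=p(z')$ is a union of connected components of $X^\circ\times_{Y^\circ}X^\circ$.
\end{itemize}
Indeed, each of these loci is a union of components together with a closed subset of dimension at most one, and we remove the image of the latter from $Y^\circ$.

Fix $t\in Y^\circ$ and let $F\subseteq X^\circ$ be the fiber over $t$. We write
\begin{equation*}
F_i=\pr_i(F)\ ,\qquad n_i=\vert F_i\vert\ ,\qquad \rho_i=r(F_i) \ .
\end{equation*}

\begin{lemma}\label{lemma_fiber}
\hfill
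\begin{enumerate}[(i)]
\item There are integers $a$ and $b$ such that all fibers of $F\rightarrow F_1$ have $a$ points and all fibers of $F\rightarrow F_2$ have $b$ points. In particular $d=n_1a=n_2b$.
\item If $F_i$ contains a fiber of $f_i$, then it is a union of fibers of $f_i$.
\item If $q(Y)=0$, then $\rho_1\geq 1$ and $\rho_2\geq 1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each of the four loci above is finite and \'etale over the connected variety $X^\circ$, so it has constant degree. Thus the number of $z'\in F$ with $p(z')=p(z)$ does not depend on $z\in F$. For $p=\pr_i$ this is (i). Together with (i), the case $p=f_i\circ\pr_i$ shows that all nonempty intersections of $F_i$ with fibers of $f_i$ have the same cardinality. This gives (ii).

For (iii) we let $t$ vary. The divisors $aF_1=(\pr_1)_\ast F$ define a morphism from $Y^\circ$ to the $d$-th symmetric power of $C_1$. Its composition with the Abel--Jacobi map is constant, because $q(Y)=0$. The class of $F_1$ depends continuously on $t$ and its $a$-th multiple is constant, so it is constant itself. The divisor $F_1$ is not constant, since these divisors cover $\pr_1(X^\circ)$. Hence $\rho_1\geq 1$, and the same argument applies to $\rho_2$.
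\end{proof}

\begin{lemma}\label{lemma_matrix}
Suppose that $p_g(Y)=0$. There is a matrix $\Lambda=(\lambda_{xy})$, with rows indexed by $F_1$ and columns indexed by $F_2$, such that $\lambda_{xy}\neq 0$ if and only if $(x,y)\in F$, and
\begin{equation}\label{eq_orthogonality}
\Lambda\, U(F_2)\subseteq R(F_1)\qquad\textrm{and}\qquad\Lambda^{T}U(F_1)\subseteq R(F_2) \ .
\end{equation}
Its rank satisfies
\begin{equation}\label{eq_rank}
\rk\Lambda\geq\frac{n_1}{b}=\frac{n_2}{a} \ .
\end{equation}
\end{lemma}

\begin{proof}
Fix a nonzero element $\xi\in\bigwedge^2T_tY$. For $(x,y)\in F$ the preimage of $\xi$ under the differential of $\varphi$ is a nonzero element of $\bigwedge^2T_{(x,y)}X=T_xC_1\otimes T_yC_2$. Let $\lambda_{xy}$ be its coordinate with respect to the chosen tangent vectors, and set $\lambda_{xy}=0$ for $(x,y)\notin F$.

Let $\omega_i\in H^0(C_i,K_{C_i})$. The trace of $\pr_1^\ast\omega_1\wedge\pr_2^\ast\omega_2$ along $\varphi$ is a holomorphic $2$-form on $Y$ (see \cite{Mumford, LopezPirola}), so it vanishes. Evaluating it on $\xi$ gives
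\begin{equation*}
\sum_{x\in F_1}\sum_{y\in F_2}\omega_1(x)\,\lambda_{xy}\,\omega_2(y)=0 \ .
\end{equation*}
This is \eqref{eq_orthogonality}.

Finally choose $\rk\Lambda$ columns that span the column space. No row of $\Lambda$ is zero, so the supports of these columns cover $F_1$. Each support has $b$ elements, and \eqref{eq_rank} follows.
\end{proof}

The next lemma is the key step. It shows that a matrix of large rank produces a subset of $F_1$, of controlled size, that moves in a large linear system.

\begin{lemma}\label{lemma_columns}
Suppose that $p_g(Y)=0$ and $\rk\Lambda\geq 2\rho_2$. Then there is a subset $S\subseteq F_1$ with
\begin{equation*}
\vert S\vert\leq 2\rho_2b\qquad\textrm{and}\qquad r(S)\geq\rho_2 \ .
\end{equation*}
The analogous statement holds with the two factors interchanged.
\end{lemma}

\begin{proof}
Let $T\subseteq F_2$ index $2\rho_2$ linearly independent columns of $\Lambda$, and let $S\subseteq F_1$ be the union of their supports. Then $\vert S\vert\leq 2\rho_2b$. By \eqref{eq_RR} the space $U(F_2)$ has codimension $\rho_2$ in $\CC^{F_2}$. So the subspace $W\subseteq U(F_2)$ of vectors supported on $T$ has dimension at least $\rho_2$. By the choice of $T$, the matrix $\Lambda$ is injective on $W$. The vectors in $\Lambda W$ are supported on $S$, and they lie in $R(F_1)$ by \eqref{eq_orthogonality}. Hence $\Lambda W\subseteq R(S)$, and \eqref{eq_RR} gives $r(S)\geq\rho_2$.
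\end{proof}

\subsection{Proof of Theorem~\ref{thm_lowerbound}}
We keep the notation of Section~\ref{section_generalfiber} and write $\kappa_i=\kappa(C_i)$.

\begin{proposition}\label{prop_maininequality}
If $p_g(Y)=0$ and $\rho_1,\rho_2\geq 1$, then $\kappa_1\kappa_2\leq 4d^2$.
\end{proposition}

\begin{proof}
By the definition of $\kappa_i$ we have $\rho_i\leq n_i^2/\kappa_i$. Suppose first that $\rk\Lambda\geq 2\rho_2$, and let $S$ be as in Lemma~\ref{lemma_columns}. Then $r(S)\geq 1$, and so
\begin{equation*}
\kappa_1\leq\frac{\vert S\vert^2}{r(S)}\leq 4\rho_2b^2\leq\frac{4n_2^2b^2}{\kappa_2}=\frac{4d^2}{\kappa_2} \ .
\end{equation*}
The case $\rk\Lambda\geq 2\rho_1$ is symmetric. In the remaining case \eqref{eq_rank} yields
\begin{equation*}
\frac{n_1}{b}<2\rho_1\leq\frac{2n_1^2}{\kappa_1}\qquad\textrm{and}\qquad\frac{n_2}{a}<2\rho_2\leq\frac{2n_2^2}{\kappa_2} \ .
\end{equation*}
Thus $\kappa_1\kappa_2<(2n_1b)(2n_2a)=4d^2$.
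\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_lowerbound}]
The statement for products follows from Lemma~\ref{lemma_fiber}~(iii) and Proposition~\ref{prop_maininequality}.

Now let $C^{(2)}\dashrightarrow Y$ be a dominant rational map of degree $e$ with $p_g(Y)=0$. Let $\varphi$ be its composition with $C\times C\rightarrow C^{(2)}$, so that $d=2e$. A general fiber $F$ is invariant under interchanging the factors, and so $F_1=F_2$ and $\rho_1=\rho_2$. If this number were zero, then \eqref{eq_orthogonality} would force $\Lambda=0$. So Proposition~\ref{prop_maininequality} applies and gives $\kappa(C)^2\leq 16e^2$.
\end{proof}


\section{Curves of large genus}\label{section_largegenus}

In this section we prove Theorem~\ref{thm_threshold}. We first separate the linear systems that come from a gonal map from all others.

\subsection{Standard sets}
Let $C$ be a curve of genus $g\geq 2$ and gonality $\gamma$, with a gonal map $f$ that does not factor.

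\begin{definition}
A finite subset $S\subseteq C$ is \emph{standard} if $H^0(C,\calO(S))\subseteq\CC(f)$.
\end{definition}

\begin{lemma}\label{lemma_standard}
Let $S\subseteq C$ be a finite set such that $f(S)$ contains no branch point of $f$.
\begin{enumerate}[(i)]
\item If $S$ is standard, then $R(S)=\bigoplus_\Phi R(\Phi)$, where $\Phi$ runs over the fibers of $f$ contained in $S$. Each $R(\Phi)$ is spanned by a single vector, whose support is all of $\Phi$. In particular $r(S)\leq\vert S\vert/\gamma$.
\item If $S$ is not standard, then $\vert S\vert>g/\gamma$ and $r(S)\leq 2\vert S\vert^2/g$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A function $u\circ f$ lies in $H^0(C,\calO(S))$ if and only if all poles of $u$ are simple and their fibers are contained in $S$. So $r(S)$ is the number of fibers of $f$ contained in $S$. Subsets of $S$ are standard as well. Hence $r(\Phi)=1$, and every proper subset of $\Phi$ has $r=0$. The claims now follow from \eqref{eq_RR}.

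(ii) Set $n=\vert S\vert$ and $r=r(S)$, and choose $h\in H^0(C,\calO(S))$ that does not lie in $\CC(f)$. Then $\gamma\leq\deg h\leq n$. Since $f$ does not factor, we have $\CC(f,h)=\CC(C)$. So \eqref{eq_CS} gives $g\leq(n-1)(\gamma-1)<n\gamma$. Now let $C\rightarrow C'$ and $k$ be as in Lemma~\ref{lemma_Castelnuovo}. Since $h\in\CC(C')$, we may apply \eqref{eq_CS} to $C\rightarrow C'$ and $f$, and we obtain
\begin{equation*}
g\leq k\,g(C')+k\gamma\leq\frac{n^2}{r}+\frac{n\gamma}{r}\leq\frac{2n^2}{r} \ . \qedhere
\end{equation*}
\end{proof}

\subsection{Fibers of small cardinality}
We return to the notation of Section~\ref{section_generalfiber}. For the next three lemmas we assume that $p_g(Y)=q(Y)=0$, that the gonal maps $f_i$ do not factor, and that
\begin{equation}\label{eq_assumption}
g_1\geq\theta\gamma_1^2\ ,\qquad g_2\geq\theta\gamma_2^2\ ,\qquad d<\frac{\theta}{4}\gamma_1\gamma_2
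\end{equation}
for some $\theta\geq 4$. Note that $\rho_1,\rho_2\geq 1$ by Lemma~\ref{lemma_fiber}~(iii).

\begin{lemma}\label{lemma_onestandard}
At least one of the sets $F_1$ and $F_2$ is standard.
\end{lemma}

\begin{proof}
Suppose that neither is. By Lemma~\ref{lemma_standard}~(ii) we have $n_i>\theta\gamma_i$ and $\rho_i\leq 2n_i^2/g_i$. In particular $a<\gamma_2/4$ and $b<\gamma_1/4$. We show that $g_1g_2\leq 16d^2$, which contradicts \eqref{eq_assumption}.

Suppose first that $\rk\Lambda\geq 2\rho_2$, and let $S$ be as in Lemma~\ref{lemma_columns}. Then $\vert S\vert/\gamma_1<\rho_2\leq r(S)$, so $S$ is not standard by Lemma~\ref{lemma_standard}~(i). By Lemma~\ref{lemma_standard}~(ii) we find
\begin{equation*}
g_1\leq\frac{2\vert S\vert^2}{r(S)}\leq 8\rho_2b^2\leq\frac{16n_2^2b^2}{g_2}=\frac{16d^2}{g_2} \ .
\end{equation*}
The case $\rk\Lambda\geq 2\rho_1$ is symmetric. In the remaining case \eqref{eq_rank} yields $n_1/b<4n_1^2/g_1$ and $n_2/a<4n_2^2/g_2$. Thus $g_1g_2<(4n_1b)(4n_2a)=16d^2$.
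\end{proof}

\begin{lemma}\label{lemma_rows}
Suppose that $F_1$ is standard, that $a<\gamma_2$, and that $b<\gamma_1$. Let $\Phi\subseteq F_1$ be a fiber of $f_1$. Then $2a\geq\gamma_2$, and there is a fiber $\Phi'\subseteq F_2$ of $f_2$ such that
\begin{equation*}
F\cap(\Phi\times C_2)\subseteq\Phi\times\Phi' \ .
\end{equation*}
\end{lemma}

\begin{proof}
By Lemma~\ref{lemma_standard}~(i) we may rescale the tangent vectors at the points of $\Phi$ so that $R(\Phi)$ is spanned by $(1,\ldots,1)$. For $x,x'\in\Phi$ the difference $e_x-e_{x'}$ of two standard basis vectors is then orthogonal to $R(F_1)$, so it lies in $U(F_1)$. Let $v_x$ be the row of $\Lambda$ indexed by $x$. By \eqref{eq_orthogonality} we have
\begin{equation*}
v_x-v_{x'}\in R(F_2) \ .
\end{equation*}
The support of this vector has at most $2a<2\gamma_2\leq g_2/\gamma_2$ elements. So it is standard by Lemma~\ref{lemma_standard}~(ii), and it contains at most one fiber of $f_2$. By Lemma~\ref{lemma_standard}~(i), either $v_x=v_{x'}$, or the support of $v_x-v_{x'}$ is exactly one fiber of $f_2$.

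The $\gamma_1$ nonzero rows indexed by $\Phi$ are not all equal, since each column has only $b<\gamma_1$ nonzero entries. So the second alternative occurs, and $2a\geq\gamma_2$.

Now fix $x_0\in\Phi$. If $v_x-v_{x_0}$ and $v_{x'}-v_{x_0}$ were nonzero with different supports, then $v_x-v_{x'}$ would have $2\gamma_2$ nonzero entries, which is impossible. So all the differences $v_x-v_{x_0}$ are supported on a single fiber $\Phi'\subseteq F_2$. The rows indexed by $\Phi$ therefore agree outside of $\Phi'$. Using $b<\gamma_1$ once more, we conclude that they vanish there.
\end{proof}

Denote by $s_i\in\CC(X)$ the rational function $f_i\circ\pr_i$. The last lemma handles the borderline case $2a=\gamma_2$, which corresponds to the checkered fibers of \cite{ChenMartin_products}.

\begin{lemma}\label{lemma_quadratic}
Let $K\subseteq\CC(X)$ be a quadratic extension of $\CC(s_1,s_2)$. Then one of the following holds:
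\begin{enumerate}[(i)]
\item $K$ contains $\CC(C_i)$ for exactly one $i$, or
\item $\gamma_1=\gamma_2=2$ and $K$ is the fixed field of the product $\iota_1\times\iota_2$ of the hyperelliptic involutions.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\widetilde{C}_i\rightarrow\PP^1$ be the Galois closure of $f_i$, with group $M_i$, and let $H_i\subseteq M_i$ correspond to $C_i$. Since $f_i$ does not factor, $H_i$ is a maximal subgroup. The extension $\CC(\widetilde{C}_1\times\widetilde{C}_2)$ of $\CC(s_1,s_2)$ is Galois with group $M_1\times M_2$. So $K$ corresponds to the kernel of a nontrivial character $\chi_1\chi_2$, where each $\chi_i\colon M_i\rightarrow\{\pm1\}$ is trivial on $H_i$. If $\chi_i$ is nontrivial, then $H_i=\ker\chi_i$ and $\gamma_i=2$. We are in case (i) if exactly one $\chi_i$ is nontrivial, and in case (ii) if both are.
\end{proof}

\subsection{Proof of Theorem~\ref{thm_threshold}}
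The maps $f_1\times f_2$ and $f^{(2)}\colon C^{(2)}\rightarrow(\PP^1)^{(2)}=\PP^2$ give the upper bounds. We prove the lower bounds for every target $Y$ with $p_g(Y)=q(Y)=0$.

\begin{proof}[Proof of Theorem~\ref{thm_threshold}~(i)]
Suppose that $d<\gamma_1\gamma_2$. Then \eqref{eq_assumption} holds with $\theta=4$. Since $\rho_i\geq 1$, we have $n_i\geq\gamma_i$, and thus $a<\gamma_2$ and $b<\gamma_1$. By Lemma~\ref{lemma_onestandard} we may assume that $F_1$ is standard. As $\rho_1\geq 1$, it contains a fiber $\Phi$ of $f_1$. By Lemma~\ref{lemma_fiber}~(ii) it is a union of $j\geq 1$ such fibers. Lemma~\ref{lemma_rows} gives
\begin{equation}\label{eq_half}
\tfrac12\,j\gamma_1\gamma_2\leq n_1a=d<\gamma_1\gamma_2 \ .
\end{equation}
So $j=1$ and $F\subseteq\Phi\times\Phi'$.

Thus $s_1$ and $s_2$ are constant on the fibers of $X^\circ\rightarrow Y^\circ$, which means that $\CC(s_1,s_2)\subseteq\CC(Y)$. This extension has degree $\gamma_1\gamma_2/d$, which equals $2$ by \eqref{eq_half}. We apply Lemma~\ref{lemma_quadratic} to $K=\CC(Y)$. In case (i) the surface $Y$ dominates $C_i$, which contradicts $q(Y)=0$. In case (ii) every nonzero form $\pr_1^\ast\omega_1\wedge\pr_2^\ast\omega_2$ is invariant under $\iota_1\times\iota_2$. Its trace is then nonzero, which contradicts $p_g(Y)=0$.
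\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_threshold}~(ii)]
Suppose that $C^{(2)}\dashrightarrow Y$ has degree $e<\gamma^2$. Let $\varphi$ be its composition with $C\times C\rightarrow C^{(2)}$, and take $f_1=f_2=f$. Then $d=2e<2\gamma^2$, so \eqref{eq_assumption} holds with $\theta=8$. After shrinking $Y^\circ$ we may assume that $F$ is invariant under the involution $\epsilon$ that interchanges the factors, and that $f(x)\neq f(y)$ for all $(x,y)\in F$. In particular $F_1=F_2$ and $a=b$.

By Lemma~\ref{lemma_onestandard} the set $F_1$ is standard. As before, it is a union of $j$ fibers of $f$. It contains both coordinates of a point of $F$, so $j\geq 2$ and $a=d/(j\gamma)<\gamma$. Lemma~\ref{lemma_rows} now gives $a\geq\gamma/2$, and hence $j\leq 3$.

The same lemma defines a map $\Phi\mapsto\Phi'$ on the set of these $j$ fibers. It is an involution, because $F$ is invariant under $\epsilon$. It has no fixed points, because $f(x)\neq f(y)$ on $F$. Hence $j=2$ and
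\begin{equation*}
F\subseteq(\Phi\times\Phi')\cup(\Phi'\times\Phi) \ .
\end{equation*}
It follows that $\CC(s_1+s_2,s_1s_2)\subseteq\CC(Y)$. This extension has degree $\gamma^2/e$, which equals $2$ because $e=\gamma a\geq\gamma^2/2$.

All functions in $\CC(Y)$ are invariant under $\epsilon$, so $K=\CC(Y)(s_1)$ is a quadratic extension of $\CC(Y)$. It is therefore also a quadratic extension of $\CC(s_1,s_2)$. Since $K$ is stable under $\epsilon$, we are in case (ii) of Lemma~\ref{lemma_quadratic}. So $C$ has a hyperelliptic involution $\iota$, and $\CC(Y)$ is the fixed field of the group generated by $\epsilon$ and $\iota\times\iota$. For linearly independent $\omega,\omega'\in H^0(C,K_C)$ the nonzero form
\begin{equation*}
\pr_1^\ast\omega\wedge\pr_2^\ast\omega'-\pr_1^\ast\omega'\wedge\pr_2^\ast\omega
\end{equation*}
is invariant under this group. Its trace is then nonzero, which contradicts $p_g(Y)=0$.
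\end{proof}


\section{Open questions}

\subsection{The remaining factor of two}
Theorem~\ref{thm_lowerbound} for symmetric squares does not distinguish between $\PP^2$ and the irregular surface $\overline{G}$. By Remark~\ref{remarks_additive}~(i), a substantial improvement has to use more about the target than $p_g=0$.

\begin{question}
Is $\irr(B_g^{(2)})=2g$ for large $g$? Are the upper bounds in Corollary~\ref{cor_minimum} asymptotically sharp?
\end{question}

\subsection{Curves without a common factor}
The curves $B_g$ all cover the same elliptic curve, and our construction depends on this.

\begin{question}
Is there a constant $c>0$ such that $\irr(C_1\times C_2)\geq c\cdot\gon(C_1)\gon(C_2)$ whenever the Jacobians of $C_1$ and $C_2$ have no common isogeny factor?
\end{question}

\subsection{More than two factors}
Grouping the factors in pairs, Theorem~\ref{thm_additive} shows that the product of $2n$ copies of $B_g$ has degree of irrationality at most $(4g)^n$, while the product of the gonalities exceeds $(g/2)^{2n}$. So the exponent $\frac12$ in the following question cannot be increased when $n$ is even.

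\begin{question}
Is there, for every $n\geq 3$, a constant $c_n>0$ such that
\begin{equation*}
\irr(C_1\times\cdots\times C_n)\geq c_n\big(\kappa(C_1)\cdots\kappa(C_n)\big)^{1/2}
\end{equation*}
for all curves $C_1,\ldots,C_n$?
\end{question}


\begin{thebibliography}{BDELU17}

\bibitem[ACGH85]{ACGH}
E.~Arbarello, M.~Cornalba, P.~A. Griffiths, and J.~Harris, \emph{Geometry of algebraic curves. {V}ol. {I}}, Grundlehren der mathematischen Wissenschaften, vol. 267, Springer-Verlag, New York, 1985.

\bibitem[Bas12]{Bastianelli}
Francesco Bastianelli, \emph{On symmetric products of curves}, Trans. Amer. Math. Soc. \textbf{364} (2012), no.~5, 2493--2519.

\bibitem[BDELU17]{BDELU}
Francesco Bastianelli, Pietro De~Poi, Lawrence Ein, Robert Lazarsfeld, and Brooke Ullery, \emph{Measures of irrationality for hypersurfaces of large degree}, Compos. Math. \textbf{153} (2017), no.~11, 2368--2393.

\bibitem[Ber75]{Bernstein}
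D.~N. Bernstein, \emph{The number of roots of a system of equations}, Funct. Anal. Appl. \textbf{9} (1975), 183--185.

\bibitem[CC17]{CastryckCools}
Wouter Castryck and Filip Cools, \emph{Linear pencils encoded in the {N}ewton polygon}, Int. Math. Res. Not. IMRN (2017), no.~10, 2998--3049.

\bibitem[Che19]{Chen}
Nathan Chen, \emph{Degree of irrationality of very general abelian surfaces}, Algebra Number Theory \textbf{13} (2019), no.~9, 2191--2198.

\bibitem[CM23]{ChenMartin_products}
Nathan Chen and Olivier Martin, \emph{Rational maps from products of curves to surfaces with $p_g=q=0$}, Math. Z. \textbf{304} (2023), arXiv:2111.08194.

\bibitem[CM25]{ChenMartin_primer}
Nathan Chen and Olivier Martin, \emph{A primer on measures of irrationality}, arXiv:2509.03783 (2025).

\bibitem[CoM91]{CoppensMartens}
Marc Coppens and Gerriet Martens, \emph{Secant spaces and {C}lifford's theorem}, Compositio Math. \textbf{78} (1991), no.~2, 193--212.

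\bibitem[EH83]{EisenbudHarris}
David Eisenbud and Joe Harris, \emph{Divisors on general curves and cuspidal rational curves}, Invent. Math. \textbf{74} (1983), no.~3, 371--418.

\bibitem[FT17]{FarkasTarasca}
Gavril Farkas and Nicola Tarasca, \emph{Du {V}al curves and the pointed {B}rill--{N}oether theorem}, Selecta Math. (N.S.) \textbf{23} (2017), no.~3, 2243--2259.

\bibitem[HJY26]{HuangJiangYang}
Songsong Huang, Zhi Jiang, and Xin Yang, \emph{Degree of irrationality of abelian surfaces}, arXiv:2609.02169 (2026).

\bibitem[IMZ26]{IzadiMartinZhang}
Elham Izadi, Olivier Martin, and Jiacheng Zhang, \emph{On some birational invariants of symmetric squares of curves}, arXiv:2612.00298 (2026).

\bibitem[Kaw16]{Kawaguchi}
Ryo Kawaguchi, \emph{The gonality and the {C}lifford index of curves on a toric surface}, J. Algebra \textbf{449} (2016), 660--686.

\bibitem[Lee26]{Lee}
Yongnam Lee, \emph{Degree of irrationality of a product of two elliptic curves}, arXiv:2608.22178 (2026).

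\bibitem[LP95]{LopezPirola}
Angelo~Felice Lopez and Gian~Pietro Pirola, \emph{On the curves through a general point of a smooth surface in $\mathbb{P}^3$}, Math. Z. \textbf{219} (1995), no.~1, 93--106.

\bibitem[MH82]{MohHeinzer}
T.~T. Moh and W.~Heinzer, \emph{On the {L}\"uroth semigroup and {W}eierstrass canonical divisors}, J. Algebra \textbf{77} (1982), no.~1, 62--73.

\bibitem[Mum68]{Mumford}
David Mumford, \emph{Rational equivalence of $0$-cycles on surfaces}, J. Math. Kyoto Univ. \textbf{9} (1968), 195--204.

\bibitem[Ser88]{Serre}
Jean-Pierre Serre, \emph{Algebraic groups and class fields}, Graduate Texts in Mathematics, vol. 117, Springer-Verlag, New York, 1988.

\bibitem[Wei91]{Wei}
Victor~K. Wei, \emph{Generalized {H}amming weights for linear codes}, IEEE Trans. Inform. Theory \textbf{37} (1991), no.~5, 1412--1418.

\bibitem[Yos96]{Yoshihara}
Hisao Yoshihara, \emph{Degree of irrationality of a product of two elliptic curves}, Proc. Amer. Math. Soc. \textbf{124} (1996), no.~5, 1371--1375.

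\end{thebibliography}

\end{document}
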